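\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}{Definition}[section]

\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pl}{\mathcal P^{\,\ell}}
\newcommand{\Pdc}{\mathcal P^{\,\mathrm{d.c.}}}
\newcommand{\rP}{\mathrm P}
\newcommand{\rQ}{\mathrm Q}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\begin{center}
{\Large A Short Proof of McCann's Theorem in Hilbert Spaces}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\rP$ and $\rQ$ be probability measures on a separable Hilbert space, and suppose that $\rP$ vanishes on Lipschitz hypersurfaces. Gonz\'alez-Sanz, Hallin, and Sen proved that the gradient of some convex function pushes $\rP$ forward to $\rQ$, and that this gradient is unique when $\rQ$ has bounded support. We give a short, self-contained proof. Uniqueness is obtained by subtracting two Fenchel--Young inequalities and integrating an arctangent. This replaces the geometric argument of Aleksandrov and McCann, and it holds for every $\rQ$, bounded or not. The proof only requires $\rP$ to vanish on delta-convex hypersurfaces, a condition which cannot be weakened.
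\end{abstract}

\section{Introduction}

\subsection{From Brenier's theorem to McCann's}

Let $\rP$ and $\rQ$ be probability measures on $\mathbb R^d$, with $\rP$ absolutely continuous. When both have finite second moments, the optimal map for the quadratic cost is the only gradient of a convex function that pushes $\rP$ forward to $\rQ$ \citep{Brenier}. Uniqueness then comes from duality: one integrates a potential and its conjugate, and examines the case of equality in the Fenchel--Young inequality \citep[Theorem~2.12]{Villani}.

\citet{McCann} showed that the gradient exists and is unique with no assumption on moments. The potentials may then fail to be integrable, and his proof of uniqueness is geometric. Near a point where $\nabla f\neq\nabla g$, a nonsmooth implicit function theorem shows that the set where the normalized potentials agree is small. A lemma going back to Aleksandrov then produces a set to which $\nabla f\#\rP$ and $\nabla g\#\rP$ give different masses. This argument has been adapted to manifolds by \citet{Figalli} and, recently, to infinite measures by \citet{Reber}.

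\subsection{The theorem in Hilbert spaces}

For the Hilbert-space theory under moment assumptions, see \citet{CM}, \citet[Theorem~6.2.10]{AGS}, and \citet{PS}. The moment-free statement is the main result of \citet[Theorem~2.3]{GHS}: if $\rP$ vanishes on Lipschitz hypersurfaces, then a gradient of a convex function pushing $\rP$ forward to $\rQ$ exists, and it is $\rP$-a.s.\ unique provided that $\supp(\rQ)$ is bounded.\footnote{Numbering refers to the version of May 2023. According to \citet{BGI}, a later version also discusses conditions for uniqueness with unbounded targets. That version has not been consulted here.} This result underlies transport-based ranks and quantiles for functional data \citep{BGI}.

Their proof carries McCann's geometry over to infinite dimension. It uses a mean value theorem for subdifferentials, a version of Aleksandrov's lemma, and the construction of a Lipschitz implicit function. These steps need continuous potentials, which is why the target is assumed bounded. Existence for a general target is then derived by truncation.

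Theorem~\ref{thm:main} below contains their result and removes the boundedness assumption. Its proof uses none of these steps and treats all targets at once.

\subsection{The idea of the proof, and its sources}

Suppose that $X\sim\rP$ and that $\nabla f(X)$ and $\nabla g(X)$ both have law $\rQ$. Put $u=f-g$ and $w=g^*-f^*$. The Fenchel--Young inequality gives
\[
 w(\nabla g(X))\ \le\ u(X)\ \le\ w(\nabla f(X)).
\]
The two outer variables have the same law, so both inequalities are almost surely equalities. Equality on the right says that $\nabla f(X)$ is a subgradient of $g$ at $X$. Hence $\nabla f(X)=\nabla g(X)$.

This argument, written out in Lemma~\ref{lem:compare}, is the contribution of the present note. We have not found it in the literature on McCann's theorem, but it has close relatives. The difference $f-g$ is already the object of the Aleksandrov--McCann lemma, which examines a single one of its superlevel sets. Replacing non-integrable potentials by bounded ones is a device of \citet{ST} and \citet[Lemma~1.1]{BS}, who apply it to plans of finite cost. Here it is applied to the \emph{difference} of two pairs of potentials, from which the cost has cancelled. A similar cancellation gives uniqueness in entropic transport \citep{GNB}.

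The existence half is classical in substance. Lemma~\ref{lem:coupling} combines the compactness argument of \citet{McCann} with the formula of \citet{Rock}. Lemma~\ref{lem:single} and the idea of its proof are due to \citet{Z79}, who treats continuous convex functions; \citet{Z78} obtains Lipschitz hypersurfaces for general monotone operators. The point to notice is that continuity is not needed, so that the target need not be truncated. Both lemmas are proved in full.

Section~\ref{sec:main} contains the theorem and its entire proof. Section~\ref{sec:cons} gives two by-products. The locally uniform stability theorem and the central limit theorem of \citet{GHS} are separate results and are not considered here.

\section{Existence and uniqueness}\label{sec:main}

\subsection{Preliminaries}

Let $\HH$ be a real separable Hilbert space. We write $\PP(\HH)$ for its Borel probability measures and $\Pi(\rP,\rQ)$ for the probability measures on $\HH\times\HH$ with marginals $\rP$ and $\rQ$.

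Besides the portmanteau theorem, the proof relies on three textbook facts. Closed bounded convex subsets of $\HH$ are weakly sequentially compact. A sequence of probability measures on a Polish space is tight if and only if it is relatively compact for weak convergence (Prokhorov). The empirical measures of an i.i.d.\ sample in a Polish space almost surely converge weakly to its law (Varadarajan). For the last two, see \citet[Chapter~11]{Dudley}.

\subsubsection{Convex functions}

Let $f:\HH\to(-\infty,+\infty]$ be convex, lower semicontinuous (l.s.c.), and proper, that is, not identically $+\infty$. Its conjugate $f^*(y)=\sup_x\{\ip xy-f(x)\}$ is l.s.c.\ with values in $(-\infty,+\infty]$. Its subdifferential is
\[
 \partial f=\{(x,y):\ f(x')\ge f(x)+\ip y{x'-x}\ \text{ for all }x'\in\HH\}.
\]
The sections $\partial f(x)=\{y:(x,y)\in\partial f\}$ are closed and convex. The definitions give the Fenchel--Young inequality
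\begin{equation}\label{FY}
 f(x)+f^*(y)\ge\ip xy,\qquad\text{with equality if and only if }(x,y)\in\partial f.
\end{equation}
In particular, $f(x)$ and $f^*(y)$ are finite when $(x,y)\in\partial f$.

By lower semicontinuity, the inequality defining $\partial f$ passes to the limit when $x_n\to x$ in norm and $y_n\to y$ weakly. Hence $\partial f$ is closed and, by weak compactness,
\begin{equation}\label{closed}
 D(C):=\{x:\ \partial f(x)\cap C\ne\emptyset\}\quad\text{is closed for every closed bounded convex }C\subseteq\HH.
\end{equation}

As in \citet{GHS}, $\dom(\nabla f)$ is the set of $x$ for which $\partial f(x)$ has exactly one element, and that element is denoted by $\nabla f(x)$. The notation $\nabla f\#\rP=\rQ$ means that $\nabla f$ is defined $\rP$-a.s.\ and has law $\rQ$ under $\rP$.

A set $\Gamma\subseteq\HH\times\HH$ is \emph{cyclically monotone} if
\begin{equation}\label{cm}
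 \sum_{k=0}^m\ip{y_k}{x_{k+1}-x_k}\le0
 \qquad\text{whenever }(x_0,y_0),\dots,(x_m,y_m)\in\Gamma\text{ and }x_{m+1}=x_0.
\end{equation}

\subsubsection{Small sets}

\begin{Definition}
Let $v\in\HH$ be a unit vector. The graph $\{z+\tau(z)v:\ z\in v^\perp\}$ is a \emph{Lipschitz hypersurface} if $\tau:v^\perp\to\mathbb R$ is Lipschitz. It is a \emph{delta-convex hypersurface} if $\tau$ is the difference of two convex Lipschitz functions. The classes of probability measures vanishing on all hypersurfaces of these two kinds are denoted by $\Pl(\HH)$ and $\Pdc(\HH)$, respectively.
\end{Definition}

Clearly $\Pl(\HH)\subseteq\Pdc(\HH)$.

\subsection{The main theorem}

\subsubsection{Statement}

\begin{Theorem}\label{thm:main}
Let $\rP\in\Pdc(\HH)$, for instance $\rP\in\Pl(\HH)$, and let $\rQ\in\PP(\HH)$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a proper l.s.c.\ convex function $\psi$ such that $\nabla\psi\#\rP=\rQ$.
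\item[(ii)] If $f$ and $g$ are two such functions, then $\nabla f=\nabla g$ $\rP$-a.s.
\end{enumerate}
\end{Theorem}

Part (i) follows from the first two lemmas below, and part (ii) from the third.

\subsubsection{Three lemmas}

\begin{Lemma}\label{lem:coupling}
For any $\rP,\rQ\in\PP(\HH)$, there are $\gamma\in\Pi(\rP,\rQ)$ and a proper l.s.c.\ convex function $\psi$ such that $\gamma(\partial\psi)=1$.
\end{Lemma}

\begin{proof}
Choose sequences $(p_i)$ and $(q_i)$ whose empirical measures converge weakly to $\rP$ and $\rQ$. For each $n$, let the permutation $\sigma_n$ maximize $\sum_{i\le n}\ip{p_i}{q_{\sigma(i)}}$, and let $\gamma_n=n^{-1}\sum_{i\le n}\delta_{(p_i,q_{\sigma_n(i)})}$. The support of $\gamma_n$ satisfies \eqref{cm}: for a cycle of distinct points this is the maximality of $\sigma_n$, and any other cycle splits into such cycles.

The marginals of $(\gamma_n)$ are tight, so $(\gamma_n)$ is tight and converges, along a subsequence, to some $\gamma\in\Pi(\rP,\rQ)$. Along this subsequence, any open ball centered in $\Gamma:=\supp(\gamma)$ eventually has positive $\gamma_n$-mass. Every point of $\Gamma$ is therefore a limit of points of $\supp(\gamma_n)$, and $\Gamma$ satisfies \eqref{cm}.

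Fix $(x_0,y_0)\in\Gamma$ and set
\[
 \psi(x)=\sup\Big\{\sum_{k=0}^m\ip{y_k}{x_{k+1}-x_k}:\ m\ge0,\ (x_1,y_1),\dots,(x_m,y_m)\in\Gamma,\ x_{m+1}=x\Big\}.
\]
This supremum of continuous affine functions is convex and l.s.c., and it is proper because $\psi(x_0)\le0$ by \eqref{cm}. Appending a point $(x,y)\in\Gamma$ to the chains that define $\psi(x)$ gives $\psi(x')\ge\psi(x)+\ip y{x'-x}$ for all $x'$. Thus $\Gamma\subseteq\partial\psi$.
\end{proof}

\begin{Lemma}\label{lem:single}
Let $f$ be proper, l.s.c., and convex. The set $N$ of points $x$ at which $\partial f(x)$ has more than one element is covered by countably many delta-convex hypersurfaces. Moreover, $N$, $\dom(\nabla f)$, and $\nabla f$ are Borel.
\end{Lemma}

\begin{proof}
Take a vector $v$ from a fixed orthonormal basis, an integer $R\ge1$, and rationals $a<b$. Put
\[
 C_c=\{y:\ \|y\|\le R,\ \ip yv=c\}\quad(c=a,b),\qquad E=D(C_a)\cap D(C_b).
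\]
Two distinct subgradients at $x$ differ in some coordinate, and the segment joining them lies in $\partial f(x)$. Hence $N$ is the union of these countably many closed sets $E$.

Fix a nonempty $E$ and define, for $z\in v^\perp$ and $c=a,b$,
\[
 \tau_c(z)=\sup_{y\in C_c}\{\ip zy-f^*(y)\}.
\]
Let $x=z+tv\in E$. For $y\in C_c$ we have $\ip zy=\ip xy-ct$, and some such $y$ lies in $\partial f(x)$. So \eqref{FY} gives
\begin{equation}\label{tau}
 \tau_c(z)=f(x)-ct .
\end{equation}
In particular, $\tau_c$ is finite at one point. As a supremum of $R$-Lipschitz affine functions, it is then finite, convex, and Lipschitz on $v^\perp$. Subtracting the two instances of \eqref{tau} yields $t=(\tau_a(z)-\tau_b(z))/(b-a)$. Thus $E$ lies in a delta-convex hypersurface.

Finally, by \eqref{closed}, the set $\dom(\nabla f)=\bigcup_{R}D(\{\|y\|\le R\})\setminus N$ is Borel, and so is the preimage $D(B)\setminus N$ under $\nabla f$ of any closed ball $B$.
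\end{proof}

\begin{Lemma}\label{lem:compare}
Let $\rP,\rQ\in\PP(\HH)$, let $\gamma,\gamma'\in\Pi(\rP,\rQ)$, and let $f,g$ be proper l.s.c.\ convex functions. If $\gamma(\partial f)=1$ and $\gamma'(\partial g)=1$, then $\gamma(\partial g)=1$.
\end{Lemma}

\begin{proof}
By \eqref{FY}, $f$ and $g$ are finite $\rP$-a.s., and $f^*$ and $g^*$ are finite $\rQ$-a.s. Put $u=f-g$ and $w=g^*-f^*$. Almost surely under either coupling,
\begin{equation}\label{gap}
 w(y)-u(x)=\big[g(x)+g^*(y)-\ip xy\big]-\big[f(x)+f^*(y)-\ip xy\big].
\end{equation}
Both brackets are nonnegative. The second vanishes $\gamma$-a.s.\ and the first vanishes $\gamma'$-a.s. Since $\arctan$ is increasing and bounded, and the couplings have the same marginals,
\[
 0\le\int\big(\arctan w(y)-\arctan u(x)\big)\,d\gamma
  =\int\big(\arctan w(y)-\arctan u(x)\big)\,d\gamma'\le0 .
\]
The first integrand is $\gamma$-a.s.\ nonnegative, so $w(y)=u(x)$ $\gamma$-a.s. The first bracket in \eqref{gap} therefore vanishes $\gamma$-a.s., which means that $\gamma(\partial g)=1$.
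\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

(i) Take $\gamma$ and $\psi$ from Lemma~\ref{lem:coupling}. By Lemma~\ref{lem:single}, $\partial\psi(x)$ has at most one element for $\rP$-almost every $x$. Hence $\partial\psi(x)=\{y\}$ for $\gamma$-almost every $(x,y)$. So $\nabla\psi$ is defined $\rP$-a.s.\ and has law $\rQ$.

\medskip\noindent
(ii) Apply Lemma~\ref{lem:compare} to $\gamma=(\Id,\nabla f)\#\rP$ and $\gamma'=(\Id,\nabla g)\#\rP$. It gives $\nabla f(x)\in\partial g(x)=\{\nabla g(x)\}$ for $\rP$-almost every $x$. \qed

\begin{Remark}\label{rem}
(a) Lower semicontinuity is no restriction in part (ii). If $f$ is only proper and convex, let $\bar f$ be the supremum of its continuous affine minorants. Wherever $\partial f(x)\neq\emptyset$, we have $\bar f(x)=f(x)$ and $\partial\bar f(x)=\partial f(x)$, so $f$ may be replaced by $\bar f$.

(b) The affine functions defining $\psi$ in Lemma~\ref{lem:coupling} have slopes in $\supp(\rQ)$. If this support is bounded, then $\psi$ is Lipschitz on $\HH$, and $\nabla\psi$ is its G\^ateaux gradient.
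\end{Remark}

\section{Stability of couplings and sharpness}\label{sec:cons}

Nothing in this section is needed for Theorem~\ref{thm:main}. The first statement extends Lemma~3.4 of \citet{GHS} to unbounded targets.

\begin{Proposition}
Let $\rP$, $\rQ$, and $\psi$ be as in Theorem~\ref{thm:main}. Suppose that $\rP_n\to\rP$ and $\rQ_n\to\rQ$ weakly, and that each $\gamma_n\in\Pi(\rP_n,\rQ_n)$ has cyclically monotone support. Then $\gamma_n\to(\Id,\nabla\psi)\#\rP$ weakly.
\end{Proposition}

\begin{proof}
By the proof of Lemma~\ref{lem:coupling}, $(\gamma_n)$ is tight, and each of its limit points $\gamma$ belongs to $\Pi(\rP,\rQ)$ and is concentrated on the subdifferential of a proper l.s.c.\ convex function. Lemma~\ref{lem:compare} gives $\gamma(\partial\psi)=1$, so $\gamma=(\Id,\nabla\psi)\#\rP$.
\end{proof}

The second statement shows that $\Pdc(\HH)$ is exactly the class of sources for which Theorem~\ref{thm:main} holds. In finite dimension and with second moments, this converse and the idea of splitting mass along a hypersurface are due to \citet{Gigli}.

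\begin{Proposition}
If $\rP\in\PP(\HH)\setminus\Pdc(\HH)$, there is a boundedly supported $\rQ$ such that no gradient of a convex function pushes $\rP$ forward to $\rQ$.
\end{Proposition}

\begin{proof}
Suppose that $\rP$ charges $A=\{z+(\tau_1(z)-\tau_2(z))v:\ z\in v^\perp\}$, with $\tau_1,\tau_2$ convex and Lipschitz. Put $f_1(z+tv)=\tau_1(z)$, $f_2(z+tv)=\tau_2(z)+t$, and $f=\max(f_1,f_2)$. These functions are convex and Lipschitz, and $A=\{f_1=f_2\}$.

The sets $\partial f_j(x)$ are closed and nonempty. For open $U$, the set $\{x:\partial f_j(x)\cap U\ne\emptyset\}$ is Borel by \eqref{closed}, since $U$ is a countable union of closed balls. Under these conditions, the theorem of \citet{KRN} provides Borel maps $s_j$ with $s_j(x)\in\partial f_j(x)$. Necessarily $\ip{s_1}v=0$ and $\ip{s_2}v=1$. Let $T_j=s_j$ on $\{f_j=f\}$ and $T_j=s_{3-j}$ elsewhere. Then $T_1$ and $T_2$ are bounded selections of $\partial f$ that differ at every point of $A$.

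Let $\rQ$ be the second marginal of $\gamma=\frac12\sum_{j=1}^2(\Id,T_j)\#\rP$. Suppose that $\nabla g\#\rP=\rQ$, where $g$ may be taken l.s.c.\ by Remark~\ref{rem}. Lemma~\ref{lem:compare} gives $\gamma(\partial g)=1$, so $T_1=\nabla g=T_2$ $\rP$-a.s. This contradicts $\rP(A)>0$.
\end{proof}

\end{document}
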